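\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\hn}{\hat\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

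\title{Symmetric Killing tensors satisfying a nullity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy
\maketitle

\begin{abstract}
We determine, in every valence, the symmetric Killing tensors on a complete Riemannian manifold which are annihilated by the curvature of the metric cone. Besides spheres and Sasakian manifolds, non-trivial examples occur exactly on manifolds with a totally geodesic Riemannian foliation tangent to the curvature constancy, such as twistor spaces. Heil and Jentsch had treated valence two under a second nullity condition. We also show that, on any Riemannian manifold and in any valence, their two conditions characterize the Killing tensors induced by parallel tensors on the cone. The first condition alone does not.
\end{abstract}

\section{Introduction}
A symmetric $p$-tensor on a Riemannian manifold $(M^n,g)$ can be read as a function on $TM$ which is a homogeneous polynomial of degree $p$ on each fibre. It is Killing if this function is invariant under the geodesic flow. Killing tensors thus form a graded algebra. The prolongation of the Killing equation is known in every valence \cite{HTY,GL}, but its curvature terms are complicated, and even for symmetric spaces the description of this algebra is a subject of current work \cite{EL,MN}. On the unit sphere, by contrast, Killing $p$-tensors correspond to constant tensors of symmetry type $(p,p)$ on the ambient space \cite{McMS}. One may ask which other manifolds carry Killing tensors that behave like those of the sphere.

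\subsection{Special Killing forms and 2-tensors}
For alternating forms this question was answered by U.~Semmelmann \cite{Se}. His special Killing forms correspond to parallel forms on the cone $\hat M$, and can therefore be classified by holonomy.

K.~Heil and T.~Jentsch \cite{HJ} found the counterpart for symmetric 2-tensors. Let $R_{x,y}=\nabla^2_{x,y}-\nabla^2_{y,x}$ be the curvature tensor and put
\[
R^1_{x,y}z:=\la y,z\ra x-\la x,z\ra y,\qquad W:=R-R^1 .
\]
The curvature of $\hat M$ is the pullback of $W$. For a symmetric tensor $\kappa$ consider the nullity conditions
\begin{equation}\tag{$N_j$}
W_{x,y}\cdot\nabla^j\kappa=0\quad\text{for all }x,y,
\end{equation}
where endomorphisms act on tensors as derivations. By \cite[Theorem~1]{HJ}, Killing 2-tensors with $(N_0)$ and $(N_1)$ correspond to parallel algebraic curvature tensors on $\hat M$. By \cite[Theorem~2]{HJ}, the only complete simply connected manifolds with non-trivial tensors of this kind are the unit sphere and Sasakian manifolds. In higher valence, A.~R.~Gover and T.~Leistner \cite{GL} showed that parallel projective tractors of type $(p,p)$ give Killing tensors, the so-called normal solutions. We use the cone version of their construction.

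\subsection{An overview of the results}
Commuting covariant derivatives shows that a Killing $p$-tensor comes from a parallel tensor on the cone if and only if it satisfies the $p$ conditions $(N_0),\dots,(N_{p-1})$. We prove that in the Riemannian case $(N_0)$ and $(N_1)$ suffice, whatever the valence (Theorem~\ref{th:1}). This is a local result.

Our main result, Theorem~\ref{th:2}, dispenses with $(N_1)$ as well. It determines the algebra of all Killing tensors with $(N_0)$ on a complete manifold. These tensors need not be parallel on the cone, so the holonomy principle is not available, and a new class of geometries appears: the foliations studied by A.~Moroianu and U.~Semmelmann \cite{MS} in connection with even Clifford structures.

The proofs start from Z.~I.~Szab\'o's method for semi-symmetric spaces \cite{Sz}, applied to $W$. This describes the Killing tensors on the open set where the nullity of $W$ is minimal. The metric need not be analytic, and $W$ may vanish on open sets. To extend the description to all of $M$ we show that the tensors in question form a Laplacian algebra in the sense of R.~Mendes and M.~Radeschi \cite{MR}.

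\section{Symmetric tensors as polynomials}
Let $V$ be a real vector space. On polynomials $\Theta(z,v)$ in two vector variables the operators $v\cdot\partial_z$ and $z\cdot\partial_v$ generate an action of $\mathfrak{sl}_2$. Highest weights are non-negative, and a highest weight vector of weight zero is invariant. Hence:

\begin{lemma}\label{le:sl2}
Let $\Theta$ have bidegree $(a,b)$ and satisfy $v\cdot\partial_z\Theta=0$. If $a>b$, then $\Theta=0$. If $a=b$, then $z\cdot\partial_v\Theta=0$.
\end{lemma}

The solutions with $a=b=p$ form the irreducible module $\mathbb S_{(p,p)}V^*$. For $p=1$ these are the 2-forms, and for $p=2$ the symmetrized algebraic curvature tensors.

Now let $V$ be Euclidean. We write $\grad$, $\Hess$ and $\Delta$ for the gradient, Hessian and Laplacian of polynomials on $V$, so that $\Delta$ is the trace up to a factor, and we put
\[
\Gamma(F,F'):=\la\grad F,\grad F'\ra .
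\]
On a manifold these operations are always meant fibrewise. For a proper subspace $U\subset V$, let $\Sym U$ denote the polynomials which depend only on the $U$-component $v^U$, and let $g(v)=|v|^2$ and $g_U(v)=|v^U|^2$. A polynomial $F$ is invariant under $\mathrm O(U^\perp)$ if and only if
\begin{equation}\label{eq:exp}
F=\sum\nolimits_j g^jf_j\quad\text{with }f_j\in\Sym U .
\end{equation}
The $f_j$ are unique, and we call them the \emph{coefficients} of $F$.

\begin{lemma}\label{le:alg}
Suppose that $\dim U<\dim U^\perp$. Let $A$ be a graded algebra of $\mathrm O(U^\perp)$-invariant polynomials which contains $g$ and is preserved by $\Delta$. If there is no proper subspace $U'\subset U$ such that all coefficients lie in $\Sym U'$, then $g_U\in A$.
\end{lemma}
\begin{proof}
As in \cite{MR}, put $F\bullet_kF'=\sum\partial_{i_1\dots i_k}F\,\partial_{i_1\dots i_k}F'$. The identity
\[
2F\bullet_{k+1}F'=\Delta(F\bullet_kF')-\Delta F\bullet_kF'-F\bullet_k\Delta F'
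\]
shows that $A$ is closed under these products. In particular the quadratic forms in $A$, seen as endomorphisms, form a Jordan algebra, which contains the projector onto the image of each of its elements.

Choose a maximal subspace $U'\subset U$ with $g_{U'}\in A$, and write $V'=(U')^\perp=U''\oplus U^\perp$. Suppose that $U''\ne0$. For a subspace $Y$ let $\epsilon_Y$ and $\Delta_Y$ be the Euler operator and the Laplacian in the $Y$-variables. Since $g_{V'}\bullet_1=2\epsilon_{V'}$ and $g_{V'}\bullet_2=2\Delta_{V'}$, the algebra $A$ is bigraded with respect to $U'\oplus V'$. Moreover, it is spanned by products $g_{V'}^jF$ with $F\in A$ bihomogeneous and $\Delta_{V'}F=0$. By hypothesis some such $F\neq0$ has degree $q>0$ in the $V'$-variables.

We use the scalar product on polynomials for which $\partial_i$ is adjoint to multiplication by $v_i$. The quadratic form $Q(a)=\|\partial_aF\|^2$ is proportional to $F\bullet_{\deg F-1}F$, so its restriction to $V'$ belongs to $A$. Let $c$ be its eigenvalue on $U^\perp$. Then $Q|_{V'}-c\,g_{V'}\in A$ is supported in $U''$, and it vanishes by the maximality of $U'$. Hence $\la\epsilon_YF,F\ra=c\dim Y$ for every $Y\subset V'$. Taking $Y=V'$ gives $c>0$.

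For an orthonormal basis of $Y$ we have the Casimir identity
\[
\sum_{i<j}\|(v_i\partial_j-v_j\partial_i)F\|^2=\|\epsilon_YF\|^2+(\dim Y-2)\la\epsilon_YF,F\ra-\|\Delta_YF\|^2 .
\]
The left side vanishes for $Y=U^\perp$. Subtract this case from the case $Y=U''$, and use $\Delta_{U''}F=-\Delta_{U^\perp}F$ and $(\epsilon_{U''}+\epsilon_{U^\perp})F=qF$. With $k=\dim U''$ and $m=\dim U^\perp$ we obtain
\[
0\le c\,(k-m)(q+k+m-2).
\]
This contradicts $1\le k<m$.
\end{proof}

\section{The main results}
All manifolds are connected and of dimension $n\ge2$. The cone over $M$ is $\hat M=M\times\R_+$ with the metric $\hat g=r^2g+dr^2$, and $M$ is identified with the hypersurface $r=1$.

\begin{definition}
A symmetric $p$-tensor $\kappa$ on $M$ is \emph{special} if there is a parallel section $S$ of $\mathbb S_{(p,p)}T^*\hat M$ with $\kappa(v)=S(\partial_r,v)$ for all $v\in TM$.
\end{definition}

\begin{theorem}\label{th:1}
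For a symmetric tensor $\kappa$ of valence $p\ge1$ on a pseudo Riemannian manifold the following are equivalent:
\begin{enumerate}
\item $\kappa$ is special;
\item $\kappa$ is Killing and satisfies $(N_0),\dots,(N_{p-1})$.
\end{enumerate}
In this case $S$ is unique, and $(N_j)$ holds for every $j$. If $g$ is positive definite, then (a) and (b) are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $\kappa$ is Killing and satisfies $(N_0)$ and $(N_1)$.
\end{enumerate}
\end{theorem}

\subsection{Spheres, Sasakian manifolds and foliations of Clifford type}
From now on $g$ is positive definite. Let $\cA$ be the graded algebra of Killing tensors which satisfy $(N_0)$. Call $\cN=\{v\in TM\mid W_{v,\cdot}=0\}$ the \emph{nullity}. It is also known as the 1-nullity or the curvature constancy.

A Sasakian structure is a unit Killing field $\xi$ with values in $\cN$, or equivalently a K\"ahler structure on the cone. Its characteristic form is $\eta=\la\xi,\cdot\,\ra$. A 3-Sasakian structure is an orthonormal triple of such fields with $[\xi_1,\xi_2]=2\xi_3$ and cyclically \cite{BG}.

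\begin{definition}
A \emph{foliation of Clifford type} is a Riemannian foliation with totally geodesic leaves whose tangent distribution $D$ satisfies $0\neq D\neq TM$ and $D\subset\cN$.
\end{definition}

\begin{theorem}\label{th:2}
Let $M$ be a complete, simply connected Riemannian manifold.
\begin{enumerate}
\item If $M$ is the unit sphere, then $\cA$ consists of all Killing tensors.
\item If $M$ is 3-Sasakian and not the unit sphere, then $\cA=\R[g,\eta_1,\eta_2,\eta_3]$.
\item If $M$ is Sasakian, but neither 3-Sasakian nor the unit sphere, then $\cA=\R[g,\eta]$.
\item If $M$ is neither Sasakian nor the unit sphere and carries a foliation $D$ of Clifford type, then $D$ is unique and $\cA=\R[g,g_D]$.
\item In all other cases $\cA=\R[g]$.
\end{enumerate}
\end{theorem}

If $M$ is not simply connected, one takes the invariants of the deck group in the algebra of the universal covering.

\begin{example}\label{ex:twistor}
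The complete, simply connected manifolds with a foliation of Clifford type given by a Riemannian submersion are listed in \cite[Theorem~3.7]{MS}, see also \cite[Table~1]{BGRV}. Apart from Sasakian manifolds they are, with suitable metrics:
\begin{itemize}
\item the twistor spaces of positive quaternion-K\"ahler manifolds,
\item bundles with three-dimensional fibre over products of two such manifolds,
\item homogeneous bundles over three families of Grassmannians and over the four Rosenfeld planes, such as $\mathrm F_4/\mathrm{Spin}(8)$.
\end{itemize}
Twistor spaces have even dimension and are not spheres. So they belong to case (d), the smallest example being $\mathbb{CP}^3\to S^4$.
\end{example}

\begin{corollary}\label{co:1}
In the cases (a), (b) and (c) of Theorem~\ref{th:2} every homogeneous element of $\cA$ is special. In the cases (d) and (e) the only special tensors are the constant multiples of powers of $g$. In particular, $(N_1)$ cannot be omitted from Theorem~\ref{th:1}\,(c).
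\end{corollary}

Heil and Jentsch conjectured that Gallot's equation $(E_p)$ \cite{Ga} is related to Killing tensors of valence $p$, as they had shown for $p=2$. We take this equation in its cone form $\hn^{p+1}(r^pf)=0$.

\begin{corollary}\label{co:2}
For even $p$ there is a natural injective linear map from the solutions of $(E_p)$ to the special Killing $p$-tensors. For $p=2$ it is the map $f\mapsto fg+\frac14\nabla^2f$ of \cite{HJ}. For odd $p$, every linear map of this kind on $S^n$ which commutes with isometries is zero.
\end{corollary}

\begin{remark}
Theorem~\ref{th:2} needs completeness. The cone over $dt^2+\cos^2t\,g_1+\sin^2t\,g_2$, $0<t<\pi/2$, is the product of the cones over $g_1$ and $g_2$. So $\cos^4t\,g_1$ is special for arbitrary $g_1$ and $g_2$, and its trace is not constant. We do not decide whether (c) implies (a) in Theorem~\ref{th:1} for indefinite metrics and $p\ge3$.
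\end{remark}

\section{The structure of the tensor $W$}
\subsection{Totally geodesic foliations}
Let $\cV$ be tangent to a totally geodesic foliation and let $\cH=\cV^\perp\ne0$. The letters $T,T',u$ denote vertical vectors (in $\cV$), and $X,Y,w$ denote horizontal ones. Let $\bn$ be the connection induced on $\cV$ and $\cH$, with curvature $\bar R$. Define the splitting tensor $C$ and the tensor $B$ by
\[
C_TX:=-(\nabla_XT)^{\cH},\qquad B(X,Y):=(\nabla_XY)^{\cV},
\]
so that $\la B(X,Y),T\ra=\la C_TX,Y\ra$. The foliation is Riemannian if and only if all $C_T$ are skew. For a section $f$ of $\Sym\cV$ the product rule gives
\begin{equation}\label{eq:nablaf}
(\nabla_zf)(u+w)=(\bn_zf)(u)-\la C_{\grad f(u)}z^{\cH},w\ra .
\end{equation}
Hence $F=\sum g^jf_j$ is Killing if and only if
\begin{equation}\label{eq:K}
\sum\nolimits_j(|u|^2+|w|^2)^j\Big((\bn_uf_j)(u)+(\bn_wf_j)(u)-\la C_{\grad f_j(u)}w,w\ra\Big)=0 .
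\end{equation}
Taking the part which is odd in $w$ and scaling $w$, we see that the coefficients of a Killing tensor are \emph{horizontally parallel}, that is, $\bn_wf_j=0$.

Suppose that the endomorphisms $W_{x,y}$ preserve $\cH$. Then $R_{X,Y}T=0$ and $R_{X,T'}T=\la T,T'\ra X$ by Lemma~\ref{le:bianchi} below. The equations of Gauss, Codazzi and Riccati therefore read
\begin{align}
\bar R_{X,Y}&=W_{X,Y}+R^1_{X,Y}+\sum\nolimits_aR^1_{C_aX,C_aY}\quad\text{on }\cH,\label{eq:gauss}\\
(\bn_XC)_TY&=(\bn_YC)_TX,\label{eq:codazzi}\\
(\bn_{T'}C)_T&=C_TC_{T'}+\la T,T'\ra\id,\label{eq:riccati}
\end{align}
where $C_a=C_{T_a}$ for an orthonormal basis $T_a$ of $\cV$.

A horizontal field $X$ is \emph{basic} if $[X,T]$ is vertical for all vertical $T$, that is, if $\nabla_TX=-C_TX$. Every horizontal vector extends to a basic field along the universal covering of its leaf. For basic $X,Y$ put
\[
Z_{X,Y}:=[X,Y]^{\cV}=B(X,Y)-B(Y,X).
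\]

\begin{lemma}\label{le:hol}
\begin{enumerate}
\item $Z_{X,Y}$ is a Killing field of the leaf. It preserves every horizontally parallel section of $\Sym\cV$.
\item Suppose that $\cV\subset\cN$ has rank $\nu\geq1$ and that all $C_T$ are skew along a leaf. Then $C_T^2=-|T|^2\id$. At each point of the leaf the 1-jets of the fields $Z_{X,Y}$ span $\cV\oplus\Lambda^2\cV$, unless $\nu=3$ and $C_1C_2C_3=\pm\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
For basic $X$ we have $[X,T]=\bn_XT$. So the Lie derivative $\mathcal L_X$ equals $\bn_X$ on contravariant vertical tensors. Since $[X,Y]^{\cH}$ is again basic, $\mathcal L_{Z_{X,Y}}$ annihilates all horizontally parallel tensors, including the metric of $\cV$. This proves (a).

In (b), the symmetric part of \eqref{eq:riccati} is the Clifford relation. For $Z=Z_{X,Y}$ we obtain from \eqref{eq:riccati} and $\nabla_TX=-C_TX$ that
\begin{equation}\label{eq:Z}
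\la Z,T\ra=2\la C_TX,Y\ra,\qquad \la\nabla_{T'}Z,T\ra=\la[C_{T'},C_T]X,Y\ra .
\end{equation}
Up to constant factors, $X\wedge Y\mapsto(Z,\nabla Z)$ is thus the transpose of the Clifford representation $\cV\oplus\Lambda^2\cV\cong\so(\nu+1)\to\so(\cH)$. The kernel of this representation is a proper ideal. It is zero unless $\nu=3$ and the volume element acts as $\pm\id$.
\end{proof}

\subsection{The algebra generated by $W$}
Since $R^1$ is parallel, $W$ satisfies both Bianchi identities. The next lemma and part (a) of the proposition following it are adapted from \cite{Sz}.

\begin{lemma}\label{le:bianchi}
Let $D$ be a smooth distribution preserved by all $W_{x,y}$. Then the 4-tensor $W$ vanishes whenever one argument lies in $D$ and another in $D^\perp$. For sections $Z,Z'$ of $D^\perp$ we have $(\nabla_ZZ')^D\in\cN$.
\end{lemma}
\begin{proof}
The first assertion follows from pair symmetry and the first Bianchi identity. It implies that $\nabla W$ vanishes if two of its last four arguments lie in $D$ and two in $D^\perp$. For $X,Y,X'\in D$ the second Bianchi identity therefore reduces to
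\[
0=(\nabla_ZW)(X,Y,Z',X')=-W(X,Y,\nabla_ZZ',X').\qedhere
\]
\end{proof}

Let $\h\subset\so(T_xM)$ be the Lie algebra generated by the endomorphisms $W_{y,z}$, and decompose
\begin{equation}\label{eq:dec}
T_xM=\cN\oplus V_1\oplus\dots\oplus V_k
\end{equation}
with $V_i$ irreducible. By the first part of Lemma~\ref{le:bianchi}, $\h=\h_1\oplus\dots\oplus\h_k$, where $\h_i\neq 0$ acts only on $V_i$. On a dense open set, $\h$, $\cN$ and the symmetric commutant of $\h$ have locally constant rank. There the $V_i$ and $\h_i$ are locally smooth bundles.

We use the theorem of J.~Simons \cite{Si}: if $\h\subset\so(m)$ acts irreducibly, but not transitively on the unit sphere, then every algebraic curvature tensor with values in $\h$ is $\h$-invariant. If it is not zero, it is the curvature tensor of an irreducible symmetric space, hence Einstein with non-zero scalar curvature. In particular any two such tensors are proportional.

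\begin{proposition}\label{p:structure}
On a dense open subset of any Riemannian manifold the following holds for each $i$.
\begin{enumerate}
\item $V_i^\perp$ is tangent to a totally geodesic foliation, along which $\h_i$ is parallel. The same is true for the corresponding bundles on $\hat M$.
\item $\h_i$ acts transitively on the unit sphere of $V_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\cH=V_i$ and $\cV=V_i^\perp$. We write $\h$ for $\h_i$, $W'$ for the restriction of $W$ to $\cH$, and $m=\dim\cH$. By Lemma~\ref{le:bianchi}, $\cV$ is totally geodesic. The second Bianchi identity holds for $\bn W'$ in horizontal directions, and with one vertical argument it gives
\begin{equation}\label{eq:vert}
(\bn_TW')_{X,Y}=W'_{C_TX,Y}+W'_{X,C_TY}.
\end{equation}
So $\h$ is parallel along $\cV$. Only the Bianchi identities were used, so (a) also holds on the cone.

Transitivity is an open condition. To prove (b) we assume that it fails on an open set, which we shrink when necessary. Then $m\ge3$, and $W'$ is $\h$-invariant with image $\h$.

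\emph{Step 1.} As $W'$ is Einstein, the contracted Bianchi identity shows that its scalar curvature $s$ is constant along $\cH$ and that its horizontal divergence vanishes. By Cartan's classification $|W'|^2/s^2$ takes only finitely many values. So $|W'|$ is constant along $\cH$. By \eqref{eq:vert} and Simons' theorem, $\bn_TW'=2\lambda(T)W'$ for a linear form $\lambda$. Since $|W'|$ is also constant along brackets of horizontal fields, $\bn_{[X,Y]^{\cV}}W'=0$.

\emph{Step 2: $C_T$ commutes with $\h$.} Put $L=C_T-\lambda(T)\id$, with symmetric and skew parts $L^+$ and $L^-$. By \eqref{eq:vert} and pair symmetry, $hL+L^th=0$ for all $h\in\h$. For an orthonormal basis $h_\alpha$ of $\h$ we have $\sum h_\alpha^2=-c\id$ with $c>0$. Multiplying the equation for $h_\alpha$ by $h_\alpha$, summing and taking skew parts gives $\sum h_\alpha L^-h_\alpha=-cL^-$. It follows that $\sum|[h_\alpha,L^-]|^2=0$.

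Consequently $L^+$ anticommutes with $\h$. It then both commutes and anticommutes with $[\h,\h]$. Since $[\h,\h]\cH=\cH$, we get $L^+=0$.

The commutant of $\h$ is not quaternionic, because $W'$ is not Ricci-flat. So either all $C_T$ are scalars, or all $C_T$ lie in $\R\id+\R I$ for an orthogonal complex structure $I$ commuting with $\h$, and some $C_T=a\id+bI$ has $b\ne0$. Put $\mathfrak k=\so(\cH)$ in the first case and $\mathfrak k=\mathfrak u(\cH,I)$ in the second.

\emph{Step 3: $\bar R$ takes values in $\mathfrak k$.} We must show that $\bn I=0$ in the second case. Along $\cV$ this follows from (a). Write $(\bn_XC)_T=\alpha(X)\id+A_X$, where $A_X=\beta(X)I+b\,\bn_XI$ is skew. The unique solution of \eqref{eq:codazzi} is
\[
A_XY=\alpha(Y)X-\la X,Y\ra\alpha^\sharp .
\]
For $X=I\alpha^\sharp$ this endomorphism commutes with $I$, whereas $\bn_XI$ anticommutes with $I$. So it equals $\beta(X)I$. Its rank is at most $2<m$, hence it vanishes and $\alpha=0$. Thus $A=0$ and $\bn I=0$.

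In both cases we may now project \eqref{eq:gauss} onto $\mathfrak k$. Regarding the $C_a$ as real or complex numbers, we find
\[
\bar R_{X,Y}=W'_{X,Y}+\mu\,\pr_{\mathfrak k}R^1_{X,Y},\qquad\mu=1+\sum\nolimits_a|C_a|^2>0 .
\]

\emph{Step 4.} We finish with a Bochner argument like that of Tachibana \cite{Ta}. Indices refer to an orthonormal frame of $\cH$ and are summed. By Step 1 the Ricci identity for $W'$ in horizontal directions has no torsion term. The second Bianchi identity and the vanishing of the divergence give
\begin{align*}
\la\bn^2_{a,a}W',W'\ra&=2\,\bn^2_{a,b}W'_{acde}\,W'_{bcde}=2\,(\bar R_{a,b}\cdot W')_{acde}W'_{bcde}\\
&=\tfrac14\la\bar R_{a,b}\cdot W',R^1_{a,b}\cdot W'\ra
=\tfrac\mu4\sum\nolimits_{a,b}|(\pr_{\mathfrak k}R^1_{a,b})\cdot W'|^2 .
\end{align*}
The last equality uses $W'_{X,Y}\cdot W'=0$ and the fact that the sum can be computed in any orthonormal basis of $\so(\cH)$. The left side equals $-\sum_a|\bn_aW'|^2$, since $|W'|$ is constant along $\cH$. Hence $W'$ is $\mathfrak k$-invariant, and its image $\h$ is a non-abelian ideal of $\mathfrak k$. Every such ideal is transitive on the unit sphere, a contradiction.
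\end{proof}

\section{Proof of Theorem~\ref{th:1}}
The field $E=r\partial_r$ satisfies $\hn E=\id$ and is annihilated by $\hat R$. The assignment $\kappa\mapsto K:=r^{2p}\kappa$ identifies symmetric $p$-tensors on $M$ with those on $\hat M$ which satisfy $E\lrcorner K=0$ and $\hn_EK=pK$. Along $M$ we have $\hn_xy=\nabla_xy-\la x,y\ra E$, and hence
\[
(\hn_xK)(v+aE)=(\nabla_x\kappa)(v)-a\,\partial_x\kappa(v)\qquad(x,v\in TM).
\]
Therefore $K$ is Killing if and only if $\kappa$ is.

By induction, the components of $\hn^jK$ along $M$ are constant linear combinations of tensor products of copies of $g$ with one $\nabla^i\kappa$, $i\le j$. The component tangent to $M$ is $\nabla^j\kappa$ plus terms with $i<j$. So $(N_0),\dots,(N_l)$ together are equivalent to
\begin{equation}\label{eq:coneN}
\hat R\cdot\hn^jK=0\qquad(0\le j\le l).
\end{equation}
Put $K_j(z,v)=(\hn^j_{z,\dots,z}K)(v)$. If $K$ is Killing and \eqref{eq:coneN} holds, then for $j\le l+2$ the tensor $\hn^jK$ is symmetric in its derivative slots, and hence $v\cdot\partial_zK_j=0$.

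\paragraph{(a) implies (b).} By Lemma~\ref{le:sl2}, the tensor $v\mapsto S(E,v)$ has the two properties which characterize $K$, so it equals $K$. Then $\hn^jK$ is a constant multiple of $S$ with $p-j$ copies of $E$ inserted, and it vanishes for $j>p$. Thus $K$ is Killing and $S=K_p/p!$. Moreover \eqref{eq:coneN} holds for all $l$, because $\hat R$ annihilates $S$ and $E$.

\paragraph{(b) implies (a).} By Lemma~\ref{le:sl2} we have $K_{p+1}=0$, so $S:=K_p/p!$ is a parallel section of $\mathbb S_{(p,p)}T^*\hat M$. From $\hn_E\hn^jK=(p-j)\hn^jK$ we get $S(E,v)=K(v)$.

\paragraph{(c) implies (b).} Let $l\ge2$ and assume that $\hat R\cdot\hn^jK=0$ for $j<l$. It suffices to show, over the dense set of Proposition~\ref{p:structure}, that $\Theta:=h\cdot K_l$ vanishes for each $i$ and each $h\in\h_i$.

Put $\cH=V_i\subset T\hat M$ and $\cV=\cH^\perp$, and write $v=u+w$. By transitivity, $K=\sum\hat g^jf_j$ with $f_j\in\Sym\cV$. Let $U\subset\cV$ be the span of all vectors $\grad f_j(u)$. Since $\hn K$ is $\h_i$-invariant, \eqref{eq:nablaf} shows that $C_T$ commutes with $\h_i$ for $T\in U$. In other words, the $U$-component of $B(z,w)$ is $\h_i$-invariant.

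As $\h_i$ is parallel along $\cV$, the tensor $\hn_T\hn^{l-1}K$ is $\h_i$-invariant for $T\in\cV$. By symmetry in the derivative slots, $\Theta(z,v)$ depends only on the horizontal part of $z$. So we take $z\in\cH$, and $v\cdot\partial_z\Theta=0$ becomes $w\cdot\partial_z\Theta=0$.

Write $f_j$ locally as a sum of products of vertical 1-forms. By the product rule, $(\hn^l_{z,\dots,z}f_j)(u+w)$ has degree at most $l$ in $w$, and its part of degree $l$ is
\[
(-1)^l\,(\partial_{B(z,w)})^lf_j(u).
\]
This part involves only the $U$-component of $B(z,w)$, so $h$ annihilates it. Therefore $\Theta=\sum(|u|^2+|w|^2)^j\Theta_j$, where each $\Theta_j$ has degree less than $l$ in $w$.

Fix $u$ and a sphere $|w|=\rho$. On this sphere the even and the odd part of $\Theta$ in $w$ each agree with a polynomial in $(z,w)$ of bidegree $(l,b)$ with $b<l$. These polynomials are annihilated by $w\cdot\partial_z$ on the sphere, and hence everywhere. They vanish by Lemma~\ref{le:sl2}. Thus $\Theta=0$, and (b) follows by induction on $l$.\qed

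\section{Proof of Theorem~\ref{th:2}}
If $W=0$, then $M$ is the unit sphere and $(N_0)$ is empty. So let $M$ be complete and simply connected with $W\not\equiv0$.

We will repeatedly use the following observation. If $O\subset M$ is open and non-empty, then by the Hopf--Rinow theorem each tangent space contains a non-empty open set of vectors whose geodesics meet $O$. A polynomial vanishing on an open set is zero. Hence:
\begin{itemize}
\item[$(*)$] A symmetric tensor which is constant along all geodesics meeting $O$ is Killing. A Killing tensor which vanishes on $O$ is zero.
\end{itemize}

\subsection{The set of minimal nullity}
Let $\nu<n$ be the minimal dimension of $\cN$, and let $O$ be a component of the open set where it is attained. By a theorem of R.~Maltz \cite{Ma}, $\cV:=\cN|_O$ is tangent to a totally geodesic foliation whose leaves are complete and of constant curvature one. Put $\cH=\cV^\perp$. The first assertion below is classical, see e.g.\ \cite{GG}.

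\begin{lemma}\label{le:O}
On $O$, the endomorphism $C_T$ has no real eigenvalue for $T\neq0$. Moreover $\nu<n-\nu$, the vectors $Z_{X,Y}$ span $\cV$, and every $F\in\cA$ is invariant under $\mathrm O(\cH)$.
\end{lemma}
\begin{proof}
Let $|T|=1$ and $C_TX=aX$ with $X\neq0$. By \eqref{eq:riccati}, the basic extension of $X$ along the geodesic with velocity $T$ satisfies $X''=-X$. In a parallel frame it equals $(\cos t-a\sin t)X$, which has a zero. This is impossible for a non-zero solution of a linear first order equation.

It follows that $(a,T)\mapsto aX+C_TX$ is injective for $X\ne0$, so $\nu+1\le n-\nu$. It also follows that no $C_T$ with $T\ne0$ is symmetric, so the $Z_{X,Y}$ span $\cV$.

Suppose that $k\ge2$ in \eqref{eq:dec} somewhere in the dense set of Proposition~\ref{p:structure}. Take unit fields $X$ in $V_1$ and $Y$ in $V_2$, and let $T=(\nabla_YY)^{\cV}$. Each $V_i$ is parallel along $V_i^\perp$. So $C_T$ preserves $V_1$, and the $V_1$-component of the equation $R_{X,Y}Y=X$ reads $-C_TX=X$. This is a contradiction, hence $k=1$. The last assertion follows from Proposition~\ref{p:structure}\,(b) and continuity.
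\end{proof}

On $O$ we can therefore expand each $F\in\cA$ as in \eqref{eq:exp}, with horizontally parallel coefficients in $\Sym\cV$. For $x\in O$ let $U_x\subset\cV_x$ be the smallest subspace such that the coefficients of all $F\in\cA$ lie in $\Sym U_x$. By Lemma~\ref{le:O} and Chow's theorem, any two points of $O$ are joined by a horizontal curve. So $U$ is a smooth, horizontally parallel distribution of constant rank $d$. If $d=0$, the coefficients are constants, and $\cA=\R[g]$ by $(*)$. We assume from now on that $d\ge1$.

We need the classification of closed connected groups $G\subset\mathrm{SO}(\nu+1)$ which are transitive on $S^\nu$, $\nu\ge2$, together with their isotropy representations (Montgomery--Samelson and Borel, see \cite[7.13]{Be} and \cite{Zi}). It gives four possibilities for the $G$-invariant symmetric tensors on $S^\nu$:
\begin{itemize}
\item For $\mathrm{SO}(\nu+1)$, $\mathrm G_2$ and $\mathrm{Spin}(7)$ they are polynomials in the metric.
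\item For $\mathrm{SU}(m)$ and $\mathrm U(m)$, $m\ge3$, they are polynomials in the metric and the unit vertical form of the complex Hopf fibration.
\item For the groups containing $\mathrm{Sp}(m)$, $\nu=4m-1$, they are polynomials in the metric and the three standard vertical forms of the quaternionic Hopf fibration.
\item For $\mathrm{Spin}(9)$ they are polynomials in the metric and its vertical part for the fibration $S^{15}\to S^8$.
\end{itemize}
In all cases the invariant tensors are Killing. Further, a proper invariant distribution either lies in the vertical distribution or contains the non-zero horizontal one. Hence an invariant distribution is integrable, or bracket generating, or of rank two. Both conclusions are trivial for $\nu=1$.

\begin{proposition}\label{p:O}
Every horizontally parallel section of $\Sym U$ is a Killing tensor on $O$. If $d\ne2$, then $U$ is integrable.
\end{proposition}
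\begin{proof}
Let $G$ be the closure of the group of isometries generated by the fields $Z_{X,Y}$ on the universal covering of a leaf. It is transitive by Lemma~\ref{le:O}. By Lemma~\ref{le:hol}\,(a) it preserves $U$ and all horizontally parallel tensors. So these tensors are Killing along the leaves.

For the coefficients of $F\in\cA$, equation \eqref{eq:K} now reduces to $\la C_{\grad f_j(u)}w,w\ra=0$. Hence $C_T$ is skew for all $T\in U$, and \eqref{eq:K} gives the first assertion.

For the second, we may assume that $U$ is bracket generating on the leaf. For basic $X,Y$ we have $T\la X,Y\ra=-\la(C_T+C_T^t)X,Y\ra$. So $\la X,Y\ra$ is constant along $U$, and therefore along the leaf. This means that all $C_T$ are skew. By Lemma~\ref{le:hol}\,(b), either $G=\mathrm{SO}(\nu+1)$ or $\nu=3$. In both cases $d=2$ or $U$ is the tangent bundle of the leaf.
\end{proof}

\subsection{Gradients and traces}
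\begin{lemma}\label{le:Gamma}
$\cA$ is closed under $\Gamma$.
\end{lemma}
\begin{proof}
Let $F,F'\in\cA$. Clearly $\Gamma(F,F')$ satisfies $(N_0)$. On $O$ its coefficients are horizontally parallel sections of $\Sym U$. So it is Killing on $O$ by Proposition~\ref{p:O}.

The Hamiltonian flow of $F$ commutes with the geodesic flow. Hence $J=\grad F(\dot\gamma)$ is a Jacobi field along every geodesic $\gamma$. Condition $(N_0)$ says that $\la W_{x,y}\dot\gamma,J\ra=0$, that is, $W_{\dot\gamma,J}=0$. So $J''+R^1_{J,\dot\gamma}\dot\gamma=0$, which has constant coefficients in a parallel frame. Therefore $\Gamma(F,F')(\dot\gamma(t))$ is an analytic function of $t$. It is constant if $\gamma$ meets $O$, and $(*)$ applies.
\end{proof}

The next proof is modelled on the observation that the mean curvature of the leaves of a singular Riemannian foliation of a sphere is determined by focal distances, cf.\ \cite{AR}.

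\begin{proposition}\label{p:trace}
$\cA$ is closed under $\Delta$.
\end{proposition}
\begin{proof}
Choose $F_1,\dots,F_N\in\cA$ with $N$ maximal such that $\delta=\det\Gamma(F_i,F_j)$ is not identically zero. The set $\{\delta\ne0\}\subset TM$ is open and flow-invariant, and it is dense by $(*)$. On this set consider the algebra $\cR=\cA[\delta^{-1}]$. It consists of first integrals and is closed under $\Gamma$. By the maximality of $N$ and Cramer's rule, every $H\in\cR$ satisfies
\[
\grad H=\sum\nolimits_k(\partial_kH)\grad F_k\quad\text{with certain }\partial_kH\in\cR .
\]

Fix $F\in\cA$ and put $\phi_t(v)=v+t\grad F(v)$. In each tangent space consider the system
\[
\dot v=\sum\nolimits_ic_i\grad F_i(v),\qquad \dot c_k=-\tfrac12\sum\nolimits_{i,j}c_ic_j\,\partial_k\Gamma(F_i,F_j)(v).
\]
Since $\grad\Gamma(F_i,F_j)=\Hess F_i\grad F_j+\Hess F_j\grad F_i$, its solutions satisfy $\ddot v=0$. For the initial values $c_k=\partial_kF(v)$ the solution curve is thus $\phi_t(v)$. Differentiation along the system preserves $\cR[c_1,\dots,c_N]$. Hence for $H\in\cA$ all $t$-derivatives of $H\circ\phi_t$ at $t=0$ lie in $\cR$. As $H\circ\phi_t$ is a polynomial in $t$, it belongs to $\cR[t]$.

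Along the solution we have $\sum_ic_i\,\Gamma(F_i,F_j)\circ\phi_t=\partial_t(F_j\circ\phi_t)$. Solving for the $c_i$ and using $\dot v=\grad F$ yields
\begin{equation}\label{eq:line}
(\delta\circ\phi_t)\grad F=\sum\nolimits_ib_i\,(\grad F_i)\circ\phi_t\quad\text{with }b_i\in\cR[t].
\end{equation}
This is derived for small $t$, and it holds for all $t$ because both sides are polynomials in $t$.

Put $b(t)=\det\Gamma(F_i\circ\phi_t,F_j)\in\cR[t]$, so that $b(0)=\delta$. We claim that the symmetric endomorphism $d\phi_t=\id+t\Hess F(v)$ is invertible if $b(t)(v)\neq0$. Indeed, the vectors
\[
\grad(F_i\circ\phi_t)(v)=d\phi_t\big(\grad F_i(\phi_tv)\big)
\]
then form a basis of the span of the $\grad F_j(v)$. In particular $\delta(\phi_tv)\ne0$. Let $z\in\ker d\phi_t$. Then $z$ is orthogonal to this basis, so the derivative of every element of $\cR$ in the direction $z$ vanishes. Differentiating \eqref{eq:line} in this direction gives $\Hess F(v)z=0$. Thus $z=d\phi_tz=0$, which proves the claim.

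Along a geodesic $\gamma$ with $\delta(\dot\gamma)\ne0$, the coefficients of $b$ are constant. By the claim, the eigenvalues of $\Hess F(\dot\gamma)$ lie in the fixed finite set $\{0\}\cup\{-1/t\mid b(t)=0\}$. By continuity they are constant. So $\Delta F$ is Killing, and it obviously satisfies $(N_0)$.
\end{proof}

\begin{corollary}\label{co:D}
$U$ extends to a smooth distribution $D$ on $M$ with $g_D\in\cA$.
\end{corollary}
\begin{proof}
Let $x\in O$. By Lemmas~\ref{le:alg} and~\ref{le:O} and Proposition~\ref{p:trace}, some 2-tensor $P\in\cA$ equals $g_U$ at $x$. Regard $P$ as an endomorphism. By Lemma~\ref{le:Gamma} its powers are Killing, and by Proposition~\ref{p:trace} their traces are constant. So $P$ is everywhere an orthogonal projector of rank $d$. On $O$ we have $P=f_0+f_1g$ with $f_0\in\Sym U$, and the constant $f_1$ vanishes at $x$. Hence the image of $P$ is $U$ on $O$.
\end{proof}

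\subsection{The distribution $D$}
\begin{proposition}\label{p:D}
$D$ is tangent to a foliation of Clifford type.
\end{proposition}
\begin{proof}
In this proof $u,u'\in D$ and $w,w'\in D^\perp$, and $\bn$ is the connection induced on these two bundles. Put
\[
C_uw=-(\nabla_wu)^{D^\perp},\qquad \tilde C_wu=-(\nabla_uw)^D .
\]
As $g_D$ is Killing, all $C_u$ and $\tilde C_w$ are skew, and both distributions are invariant under the geodesic flow. So $D$ is integrable exactly where $\tilde C=0$.

Let $w$ be a local geodesic vector field in $D^\perp$, and take $u,u'$ to be $\bn$-parallel along $w$. Then $\nabla_wu=-C_uw$ and $\nabla_uw=-\tilde C_wu+y$ with $y\in D^\perp$. In $R_{u,w}w=-\nabla_w\nabla_uw-\nabla_{[u,w]}w$ the terms containing $y$ cancel after pairing with $u'$, and we get
\[
\la R_{u,w}w,u'\ra=\la(\bn_w\tilde C_w)u,u'\ra+\la\tilde C_wu,\tilde C_wu'\ra+\la C_uw,C_{u'}w\ra .
\]
By $(N_0)$, $W$ preserves $D$, so the left side is $\la u,u'\ra|w|^2$. The part which is skew in $u,u'$ shows that $\tilde C_{\dot\gamma}$ is $\bn$-parallel along geodesics $\gamma$ tangent to $D^\perp$. Likewise $C_{\dot\gamma}$ is $\bn$-parallel along geodesics tangent to $D$. The symmetric part gives
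\begin{equation}\label{eq:CC}
|C_uw|^2+|\tilde C_wu|^2=|u|^2|w|^2 .
\end{equation}

\emph{The case $d\ne2$.} The interior $\Omega$ of $\{\tilde C=0\}$ contains $O$ by Proposition~\ref{p:O}. If $w\in D^\perp_x$ and $\exp w\in\Omega$, then $\tilde C_{w'}=0$ for all $w'$ near $w$ in the total space of $D^\perp$. By linearity, $x\in\Omega$. So the preimage of $\Omega$ in $D^\perp$ is invariant under the geodesic flow. It is also invariant under the translations $w\mapsto w+tY$ by sections $Y$ of $D^\perp$.

The bracket of the generators of these two flows projects to $\pm Y$. At a point $x\in\overline\Omega$, equation \eqref{eq:CC} shows that $C_u$ is invertible for $u\neq0$, so $D^\perp+[D^\perp,D^\perp]=T_xM$. Our flows are therefore bracket generating over $x$. By Chow's theorem, the orbit of $0\in D_x^\perp$ contains a neighbourhood of this point, and so meets the preimage of $\Omega$. Hence $x\in\Omega$, and we conclude that $\Omega=M$.

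\emph{The case $d=2$.} Orient $D$ and let $j$ be the rotation by a right angle. Then $\tilde C_w=\la\xi,w\ra j$ for a section $\xi$ of $D^\perp$. For $|u|=1$, equation \eqref{eq:CC} reads $-C_u^2=\id-\xi\otimes\xi$. Non-zero eigenvalues of $C_u^2$ have even multiplicity, so $|\xi|\equiv0$ or $|\xi|\equiv1$.

Suppose that $|\xi|\equiv1$, so that $\ker C_u=\R\xi$. We have
\[
\la\nabla_u\xi,u\ra=-\la\tilde C_\xi u,u\ra=0,\qquad\la\nabla_w\xi,u\ra=\la\xi,C_uw\ra=0 .
\]
The parallelity of $\tilde C_{\dot\gamma}$ gives $\la\nabla_w\xi,w\ra=0$, and that of $\ker C_{\dot\gamma}$ gives $\la\nabla_u\xi,w\ra=0$. So $\xi$ is Killing. It spans the $D^\perp$-components of the vectors $\nabla_uu'$, and hence lies in $\cN$ by Lemma~\ref{le:bianchi}. Thus $\la\xi,\cdot\,\ra\in\cA$ although $\xi\perp U$ on $O$. This contradicts the definition of $U$.

In both cases $\tilde C=0$, so $D$ is tangent to a totally geodesic Riemannian foliation. By \eqref{eq:CC} the vectors $(\nabla_ww')^D$ span $D$, and Lemma~\ref{le:bianchi} gives $D\subset\cN$.
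\end{proof}

\subsection{Conclusion}
We now apply Section~4.1 with $\cV=D$. On $O$, the coefficients of any $F\in\cA$ are Killing tensors in $\Sym D$. By \eqref{eq:K} they are parallel along the bracket generating distribution $D^\perp$. By $(*)$ it suffices to identify them on $O$.

If $d=1$, a unit section $\xi$ of $D$ is Killing, because $g_D=\eta^2$ is. So $\xi$ is a Sasakian structure. The coefficients are constant multiples of powers of $\eta$, and $\cA=\R[g,\eta]$.

If $d=3$, then $C_1C_2C_3$ is a symmetric involution, and its trace is constant. So it equals $\pm\id$ either everywhere or nowhere. Suppose that $d\ge2$ and that we are not in the first of these situations. By Lemma~\ref{le:hol}, the coefficients are invariant under $\so(D)$ at each point. So they are constant multiples of powers of $g_D$, and $\cA=\R[g,g_D]$.

Finally let $d=3$ and $C_1C_2C_3=\pm\id$. Orient $D$ so that $[C_{T'},C_T]=2C_{T'\times T}$. By \eqref{eq:Z}, the fields $Z=Z_{X,Y}$ satisfy $\nabla_TZ=Z\times T$. We claim that the metric connection
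\[
\nabla'_z\xi:=\bn_z\xi-z^D\times\xi
\]
on $D$ is flat. It is flat along the leaves, since they have curvature one. For basic $X$ we have $\nabla'_X=\mathcal L_X$. The flow of $X$ consists of orientation preserving local isometries between leaves, so the mixed curvature vanishes. For basic $X,Y$ the curvature is
\[
\xi\longmapsto\mathcal L_Z\xi-\nabla'_Z\xi=-\nabla_\xi Z+Z\times\xi=0 .
\]
So $D$ has a global, oriented, orthonormal and $\nabla'$-parallel frame $\xi_1,\xi_2,\xi_3$. These fields are Killing by \eqref{eq:K}, they lie in $\cN$, and $[\xi_1,\xi_2]=2\xi_3$ and cyclically. Thus $M$ is 3-Sasakian. The coefficients are polynomials in the horizontally parallel forms $\eta_i$ with constant coefficients, and $\cA=\R[g,\eta_1,\eta_2,\eta_3]$.

We have shown that $\cA$ is one of the four algebras in (b)--(e), and that the structure defining it exists on $M$. Conversely, $\cA$ contains the characteristic form of every Sasakian structure. By \eqref{eq:K} it also contains $g_{D'}$ for every foliation $D'$ of Clifford type. Comparing valences one and two shows that the cases match as stated. In case (d), $g_{D'}\in\R g+\R g_D$ forces $D'=D$ or $D'=D^\perp$, and $D^\perp$ is not integrable.\qed

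\section{Proofs of Corollaries~\ref{co:1} and~\ref{co:2}}
\begin{proof}[Proof of Corollary~\ref{co:1}]
On the sphere all $(N_j)$ are empty, so Theorem~\ref{th:1} applies. Products of special tensors are special. The metric comes from $|z\wedge v|^2=|z|^2|v|^2-\la z,v\ra^2$, and a characteristic form comes from a K\"ahler form on the cone. This settles (b) and (c).

In the cases (d) and (e) the cone is irreducible by Gallot's theorem \cite[Proposition~3.1]{Ga}: over a complete manifold, a reducible cone is flat. The cone is not K\"ahler, and its curvature annihilates $\partial_r$, so it is not Einstein with non-zero scalar curvature. By Berger's classification \cite[Chapter~10]{Be} its holonomy group is $\mathrm{SO}(n+1)$, $\mathrm G_2$ or $\mathrm{Spin}(7)$. These groups are transitive on orthonormal pairs, so every special tensor is constant on the unit tangent bundle. In Example~\ref{ex:twistor}, the Killing tensor $g_D$ therefore satisfies $(N_0)$ but is not special.
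\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:2}]
If $f$ solves $(E_p)$, then $q(z)=\frac1{p!}\hn^p_{z,\dots,z}(r^pf)$ is a parallel symmetric tensor on $\hat M$ with $q(\partial_r)=f$. For even $p$, let $S(z,v)$ be $|z\wedge v|^p$ times the mean of $q$ over the unit circle in the span of $z$ and $v$. Up to a constant factor, this is the contraction of $q$ with
\[
\big(|v|^2z\,z-2\la z,v\ra z\,v+|z|^2v\,v\big)^{p/2}.
\]
So $S$ is a parallel section of $\mathbb S_{(p,p)}T^*\hat M$. It determines $q$, because by Funk's theorem an even function on a sphere is determined by its means over great circles. For $p=2$ the resulting Killing tensor is $\frac12(fg+q|_{TM})=fg+\frac14\nabla^2f$.

For odd $p$, the antipodal map of $S^n$ acts by $-1$ on the solutions of $(E_p)$ and by $+1$ on Killing tensors.
\end{proof}

\end{document}
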